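\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\allowdisplaybreaks

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sDP}{\mathrm{DP}_{\mathrm{shuffle}}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\rare}{\mathrm{rare}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\DLap}{DLap}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Pure-DP Counting in the Shuffle Model:\\ Optimal Error with $O(\log^* n)$ Messages}
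\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $\eps$-$\sDP$ protocol for binary counting with the optimal error $O(1/\eps)$ in which each user sends $O(\log^* n)+\widetilde O(1/\eps)$ messages in expectation, each of $O(\log n)$ bits. The best previous protocol sends $\widetilde O(\frac{\log n}{\eps})$ one-bit messages (Ghazi, Kumar, and Manurangsi, ITC 2024). For constant $\eps$, the number of messages needed for pure-DP counting is therefore within a factor $O(\log^* n)$ of the number needed for approximate-DP. The protocol encodes bits as edges of random graphs, which can be decoded when few users send them and which hide the bits when many do.
\end{abstract}

\section{Introduction}

A randomized algorithm $A$ is \emph{$(\eps,\delta)$-differentially private} (DP)~\cite{DMNS06,DKM06} if $\Pr[A(X)\in S]\le e^\eps\Pr[A(X')\in S]+\delta$ for all sets $S$ and all datasets $X,X'$ that differ in the data of one user. The case $\delta=0$ is called \emph{pure}-DP and the case $\delta>0$ is called \emph{approximate}-DP. Pure-DP constrains the likelihood of every outcome, however improbable.

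In the \emph{central} model of DP a trusted curator sees the data, and in the \emph{local} model nobody is trusted. The \emph{shuffle} model~\cite{BEM17,CSU19,EFM19} lies between them. Each of $n$ users applies a local randomizer to their input and obtains some messages. A shuffler permutes all the messages uniformly at random, and an analyzer computes the output from the result. The analyzer thus learns exactly the multiset of messages.

\begin{definition}[\cite{CSU19,EFM19}]
A protocol is $\eps$-$\sDP$ if the multiset of all messages, as a randomized function of the dataset $(x_1,\dots,x_n)$, is $(\eps,0)$-DP.
\end{definition}

Every message has to be anonymized separately, so the number of messages per user is a main measure of cost in this model~\cite{BBGN20,GMPV20,GKMP20,LWY22}.

\subsection{Our Contributions}

In \emph{binary summation}, or \emph{counting}, user $i$ holds $x_i\in\{0,1\}$ and the analyzer estimates $\sum_i x_i$. The optimal error is $\Theta(1/\eps)$ in the central model~\cite{GRS09} and $\Theta_\eps(\sqrt n)$ in the local model~\cite{BNO08,CSS12}. With approximate-DP, the shuffle model attains the central error with $O(1)$ messages per user~\cite{BBGN20,GMPV20}, and even with $1+o(1)$ in expectation~\cite{GKMP20}.

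Pure-DP has appeared to be more expensive. With one message per user, it allows no improvement over the local model~\cite{BC20}. Ghazi et al.~\cite{GGK20} obtained error $\widetilde O(1/\eps^{1.5})$ with $O_\eps(\log n)$ messages, and showed that $\Omega_\eps(\sqrt{\log n})$ bits per user are necessary in the worst case. Cheu and Yan~\cite{CY22} obtained error $O(1/\eps)$ with polynomially many messages. Ghazi, Kumar, and Manurangsi~\cite{GKM24} then obtained error $O(1/\eps)$ with $\widetilde O(\frac{\log n}{\eps})$ messages in expectation. They asked whether a lower bound can be proved on the expected number of messages.

We show that, for messages of logarithmic length, no such bound can grow faster than the iterated logarithm $\log^* n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\eps\in(0,1]$ and $n\ge(C/\eps)^C$, there is a non-interactive $\eps$-$\sDP$ protocol for binary summation with root mean squared error (RMSE) $O(1/\eps)$, in which each user sends at most
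\[
6\log^* n+O\left(\frac{\log(2/\eps)}{\eps}\right)
\]
messages in expectation, and each message has $O(\log n)$ bits.
\end{theorem}

For smaller $n$, the protocol of~\cite{GKM24} already sends $\widetilde O(1/\eps)$ messages. Our error can be made arbitrarily close to that of the discrete Laplace mechanism; see Theorem~\ref{thm:tight}. All users run the same randomizer with private coins, and the analyzer runs in polynomial time.

The theorem concerns the number of messages. It does not reduce the total number of bits, which is $O_\eps(\log n\log^* n)$ per user. It is also an asymptotic existence result. The protocol uses fixed graphs of polynomial size that we find by the probabilistic method, its constants are very large, and we do not show that the randomizer can be sampled efficiently. We prove no lower bound, and whether $O_\eps(1)$ messages suffice remains open.

\paragraph{Protocols for Real Summation and Histogram.}
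The reductions of~\cite{GGK20} apply to our protocol. For \emph{real summation}, where $x_i\in[0,1]$, they improve the $O_\eps(\log^3 n)$ messages of~\cite{GGK20,GKM24}.

\begin{corollary}
For fixed $\eps\in(0,1]$ and large $n$, there is an $\eps$-$\sDP$ protocol for real summation with RMSE $O(1/\eps)$ and $O_\eps(\log^2 n\log\log n)$ messages per user in expectation.
\end{corollary}

Indeed, keep $k=\lceil\log_2 n\rceil$ binary digits of each input, and count the $j$th digits with privacy parameter $\eps_j=\frac\eps4\max\{(3/4)^j,1/k\}$. Then $\sum_j\eps_j\le\eps$, and the RMSE is at most $1+\sum_j O(2^{-j}/\eps_j)=O(1/\eps)$. Similarly, counting each bucket with parameter $\eps/2$ gives a \emph{histogram} on $B$ buckets with RMSE $O(1/\eps)$ per bucket and $O_\eps(B\log^* n)$ messages.

\subsection{Technical Overview}

We start from the protocol of~\cite{GKM24}, which builds on~\cite{GKMP20}. A user with bit $b$ sends $s+b$ copies of $+1$ and $s$ copies of $-1$, except that with probability $q$ the user stays silent. The users also add geometric noise and a Poisson \emph{flood} of cancelling pairs. The noise hides $b$ unless the flood is unusually small. In that case it is more likely that the user was silent and that the $s$ pairs came from the flood, provided $s\gtrsim\eps^{-1}\log(1/q)$. The bits of silent users are lost, which forces $q$ to be inverse polynomial and $s$ to be logarithmic in $n$.

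\paragraph{A channel that closes when it is crowded.}
We take $q$ independent of $n$. A user who would have been silent now sends the two endpoints of a random edge of a graph $H_b$. Every other user adds the endpoints of a random edge of a much sparser filler graph. We choose $H_0$ and $H_1$ to be random graphs that have average degree about $D$ on the endpoints sent, and we set $q=D^{-3}$.

In a typical execution few users send edges of $H_0$ or $H_1$. The analyzer then pairs up the endpoints by a minimum-cost perfect matching and recovers almost all of these bits. If the flood is too small, however, the likely explanation is that many users sent such edges. Their endpoints then have exponentially many perfect matchings, and changing one bit hardly changes the likelihood. This explanation costs a factor $D^{O(1)}$ per user, so $s=O(\eps^{-1}\log D)$ suffices.

\paragraph{Recursion.}
For constant $D$, some sets of $m$ endpoints induce atypical graphs that do not hide the bits. We show that these sets have total probability $\exp(-D^{\Omega(1)}m)$. With tiny probability we add such a set as input-independent noise, which offers a far more likely explanation for it. The $m$ users must then be explained as having done something else. For this we provide a second channel, whose degree $D'$ can be as large as $\exp(D^{\Omega(1)})$, then a third, and so on. After $\log^* n+O(1)$ channels we can afford silence. Each channel adds two messages to the encoding of a bit. Rare input-independent messages were also used to obtain pure-DP in~\cite{GGK20,CY22}.

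\paragraph{Counting matchings.}
The main technical step is to compare the numbers of perfect and near-perfect matchings in a sparse random graph. We need a factor close to $1$, and the failure probability stated above. Comparing matchings along alternating paths is a classical method~\cite{JS89}. It gives polynomial bounds in sparse expanders~\cite{GK07,ENO22} and sharp bounds in dense ones~\cite{GJ23}. At constant degree the paths have logarithmic length, so a small loss in each step would be fatal. We avoid this loss by weighting each path with its probability under a random alternating walk (as in~\cite{GKK10}), which is nearly the same in both directions. We extract an expander from the random graph by Grothendieck factorization, as in~\cite{LLV17}. Our analysis of the decoder adapts the count of alternating cycles used for planted matchings~\cite{MMX21}.

\section{Preliminaries}

We work with finite nonnegative measures on multisets of messages. The total mass of $\mu$ is $|\mu|$, and $\mu\le\mu'$ means inequality at every multiset. The product $\mu\mu'$ denotes convolution; for distributions, it is the law of the union of independent samples. Multiplying by a measure preserves inequalities. We write $1$, $\oplus$, and $\ominus$ for the unit masses at $\emptyset$, $\{+1\}$, and $\{-1\}$.

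The geometric distribution $\Geo(p)$ has mass $p(1-p)^k$ at $k\ge0$. It is the law of the sum of $n$ independent negative binomial variables $\NB(1/n,p)$. Likewise, $\Poi(\Lambda)$ is the law of the sum of $n$ independent $\Poi(\Lambda/n)$ variables. The difference of two independent $\Geo(1-e^{-a})$ variables has the discrete Laplace distribution $\DLap(a)$, with variance $1/(2\sinh^2(a/2))$.

We write $\|\cdot\|$ for the Euclidean and operator norms, $J$ for the all-ones matrix, and $\|A\|_{\infty\to1}$ for the maximum of $x^{\top}Ay$ over $\|x\|_\infty,\|y\|_\infty\le1$. We identify a bipartite graph with its biadjacency matrix. We use the following form of Grothendieck's theorem.

\begin{lemma}[Grothendieck factorization; see \cite{Tro09}]\label{lem:groth}
Every real matrix $A$ equals $W_1TW_2$, where $W_1,W_2$ are nonnegative diagonal matrices with $\mathrm{tr}(W_i^2)=1$ and $\|T\|\le2\|A\|_{\infty\to1}$.
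\end{lemma}

All constants in $O(\cdot)$ are absolute, and we do not optimize numerical exponents.

\section{Counting Protocol}

Theorem~\ref{thm:main} is the case $\rho=1/2$ of the following result.

\begin{theorem}\label{thm:tight}
There is an absolute constant $C$ such that, for all $\eps\in(0,1]$, $\rho\in(0,1/2]$, and $n\ge(C/(\rho\eps))^C$, there is a non-interactive $\eps$-$\sDP$ protocol for binary summation with mean squared error (MSE) at most $(1+\rho)\Var(\DLap(\eps))$. Each user sends at most $6\log^* n+O\big(\frac{\log(1/(\rho\eps))}{\rho\eps}\big)$ messages in expectation, and each message has $O(\log n)$ bits.
\end{theorem}

\subsection{Algorithm}

\begin{condition}\label{cond}
Let $\gamma_0$ be a sufficiently small absolute constant. Let $0<\gamma\le\gamma_0\eps$, $\eps'=\eps-5\gamma$, and $D_*=\gamma^{-10^4}$. Assume that $n\ge D_*^4$.
\end{condition}

Starting from $n$, apply the map $x\mapsto\max\{D_*,(\ln x)^{1000}\}$ until the value first drops below $D_*^4$. List the values as $D_1<\dots<D_r<D_{r+1}=n$. Then $1\le r\le\log^* n+O(1)$, and for $c\in[r]$,
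\begin{equation}\label{eq:D}
D_*\le D_1<D_*^4,\qquad D_c^4\le D_{c+1},\qquad \ln D_{c+1}\le D_c^{1/1000}.
\end{equation}
We set the remaining parameters as follows.
\begin{itemize}
\item $p_c=D_c^{-3}$ for $1\le c\le r+1$, and $p_0=1-\sum_{c\ge1}p_c$.
\item $t_c=\lceil n/\sqrt{D_c}\,\rceil$ for $c\in[r]$, with $t_0=t_1$ and $t_{r+1}=1$. Note that $t_c\ge n^{7/8}$ for $c\le r$.
\item $s=\lceil24\gamma^{-1}\ln D_1\rceil$, $\Lambda=4st_1/\gamma$, and $M=n^{20}$.
\end{itemize}

\paragraph{Records.}
A message is $+1$, $-1$, or a \emph{letter}. For each \emph{color} $c\in[r]$ there are $M$ left letters and $M$ right letters, and three bipartite graphs $H_{c,0},H_{c,1},H_{c,\bot}$ on them. Let $E_{c,b}$ be the law of the two endpoints of a uniform edge of $H_{c,b}$. Let $Q_c$ be the law of a uniform left letter together with a uniform right letter of color $c$. Define the \emph{filler} $F_c=\prod_{c'=c}^rE_{c',\bot}$, with $F_{r+1}=1$.

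A \emph{record} of type $b\in\{0,1\}$ chooses a \emph{level} $c$ with probability $p_c$ and sends a sample from $L_{c,b}$, where
\[
L_{0,b}=\oplus^{s+b}\ominus^sF_1,\qquad L_{c,b}=E_{c,b}F_{c+1}\quad(c\in[r]),\qquad L_{r+1,b}=1.
\]
Its law is thus $R_b=\sum_cp_cL_{c,b}$. For any measure $\mu$, let $\mu^{(m)}$ be the restriction of $\mu^m$ to multisets in which no letter is repeated.

To decode color $c$, find a perfect matching of the received letters of that color, in which each edge has a label $b\in\{0,1,\bot\}$ and belongs to $H_{c,b}$. Choose one with the fewest edges labeled $0$ or $1$, and let $\Dec_c$ be its number of edges labeled $1$. If a letter of color $c$ is repeated, or there is no such matching, let $\Dec_c=0$.

We fix graphs with the following properties. The proof is in Section~\ref{sec:graphs}.

\begin{lemma}\label{lem:graphs}
There are graphs for which the following hold, for all $c\in[r]$, $b\in\{0,1\}$, and $t_c\le m\le n$.
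\begin{enumerate}
\item[(a)] A uniform edge of any of the graphs contains any given letter with probability at most $2/M$.
\item[(b)] There is a measure $B_{c,b,m}\le E_{c,b}^{(m)}$ of mass at most $\exp(-D_c^{1/500}m)$ such that
\[
E_{c,b}^{(m)}\le e^\gamma E_{c,1-b}E_{c,b}^{m-1}+B_{c,b,m}.
\]
\item[(c)] There is a measure $B'_{c,b,m}\le E_{c,\bot}^{(m)}$ of mass at most $\exp(-D_c^{1/500}m)$ such that
\[
E_{c,\bot}^{(m)}\le D_c^{6m}E_{c,b}^{m-j}Q_c^j+B'_{c,b,m},\qquad\text{where } j=\lceil m/\ln D_{c+1}\rceil.
\]
\item[(d)] Suppose that the messages come from at most $2n$ independent records of each type. Let $\xi$ be $\sum_{c\in[r]}\Dec_c$ minus the number of type-$1$ records at levels $1,\dots,r$. Then $\E\xi^2=O(1/D_*)$.
\end{enumerate}
\end{lemma}

\paragraph{Rare noise.}
Let $B^{\col}_b=R_b^2-R_b^{(2)}$ be the part of $R_b^2$ in which the two records share a letter. By (a), $|B_b^{\col}|\le4r/M\le n/M$. Let $\cF$ consist of the nonzero measures among all $B_{c,b,m}$, $B'_{c,b,m}$, $B^{\col}_b$, and $Q_c^j$ with $j\in[n]$. There are at most $n^2$ of them. Define
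\[
\Gamma=n^{-6}\sum_{\mu\in\cF}\frac{\mu}{|\mu|},\qquad\text{so that } |\Gamma|\le n^{-4}.
\]

Algorithms~\ref{alg:r} and~\ref{alg:a} give the protocol. Line~2 of the randomizer is the noise of~\cite{GKMP20,GKM24}. The two extra records in Line~1 ensure that every dataset has at least $n$ records of each type.

\begin{algorithm}[h]
\caption{Counting Randomizer, on input $x_i$}\label{alg:r}
\begin{algorithmic}[1]
\STATE Send independent samples from $R_0$, $R_1$, and $R_{x_i}$
\STATE Draw $z^+,z^-\sim\NB(1/n,1-e^{-\eps'})$ and $z^\pm\sim\Poi(\Lambda/n)$; send $z^++z^\pm$ copies of $+1$ and $z^-+z^\pm$ copies of $-1$
\STATE Draw $z^{\rare}\sim\NB(1/n,1-|\Gamma|)$; send $z^{\rare}$ independent samples from $\Gamma/|\Gamma|$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Counting Analyzer}\label{alg:a}
\begin{algorithmic}[1]
\STATE $S\leftarrow$ the sum of the $\pm1$ messages received
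\STATE \textbf{return} the point of $[0,n]$ closest to $S+\sum_{c\in[r]}\Dec_c-n$
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Protocol}

We assume Condition~\ref{cond} throughout. In particular, $n$ and all $D_c$ exceed any absolute constant that we need.

\subsection{Privacy Analysis}

\begin{lemma}[Main Privacy Guarantee]\label{lem:dp}
The protocol is $\eps$-$\sDP$.
\end{lemma}

The proof uses two lemmas. Let $\nu$ be the law of all messages sent in Lines~2 and~3. It is the convolution of four measures: $\Geo(1-e^{-\eps'})$ copies of $+1$, the same for $-1$, a flood of $\Poi(\Lambda)$ pairs, and $\nu_{\rare}=(1-|\Gamma|)\sum_{k\ge0}\Gamma^k$. Write $\nu=\nu^{\low}+\nu^{\high}$, where $\nu^{\low}$ is the part in which the flood has fewer than $e^{-\gamma}\Lambda$ pairs.

\begin{lemma}\label{lem:noise}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $\oplus\nu\le e^{\eps'}\nu$ and $\ominus\nu\le e^{\eps'}\nu$.
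\item[(ii)] $\nu^{\high}\le e^{\eps'+\gamma}{\oplus}\nu$, and $(\oplus\ominus)^{st_1}\nu^{\low}\le e^{-\gamma st_1/2}\nu$.
\item[(iii)] $\mu\nu\le n^6|\mu|\,\nu$ for every $\mu\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the geometric mass function. For (ii), let $f$ be the mass function of $\Poi(\Lambda)$. If $i\ge e^{-\gamma}\Lambda$, then $f(i)\le e^\gamma f(i-1)$. Hence $\nu^{\high}\le e^\gamma{\oplus}{\ominus}\nu$, and we apply (i). If $i<e^{-\gamma}\Lambda$ and $t=st_1=\gamma\Lambda/4$, then
\[
\frac{f(i)}{f(i+t)}\le\Big(\frac{i+t}{\Lambda}\Big)^t\le(e^{-\gamma}+\gamma/4)^t\le e^{-\gamma t/2}.
\]
Part (iii) follows from $\mu\le n^6|\mu|\Gamma$ and $\Gamma\nu_{\rare}\le\nu_{\rare}$.
\end{proof}

The next lemma takes the place of the silent user in~\cite{GKM24}. It says that a large collection of fillers can be explained as complete records, at a cost per record that depends only on $D_c$.

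\begin{lemma}\label{lem:filler}
For $b\in\{0,1\}$, $1\le c\le r+1$, and $t_c\le m\le n$, we have $F_c^{(m)}\nu\le D_c^{10m}R_b^m\nu$.
\end{lemma}

\begin{proof}
We use downward induction on $c$. The case $c=r+1$ follows from $1\le n^3R_b$.

Let $c\le r$ and $j=\lceil m/\ln D_{c+1}\rceil$. By \eqref{eq:D}, $t_{c+1}\le j\le m$. Also $D_{c+1}^{j}\le e^{2m}$ and $n^6\le e^m$, since $m\ge n^{7/8}$. We have $F_c^{(m)}=E_{c,\bot}^{(m)}F_{c+1}^{(m)}$ and $F_{c+1}^{(m)}\le F_{c+1}^{m-j}F_{c+1}^{(j)}$. Thus Lemma~\ref{lem:graphs}(c) gives
\[
F_c^{(m)}\nu\le D_c^{6m}L_{c,b}^{m-j}Q_c^jF_{c+1}^{(j)}\nu+B'_{c,b,m}F_{c+1}^{(m)}\nu.
\]
Now use $L_{c,b}\le D_c^3R_b$, Lemma~\ref{lem:noise}(iii), and the induction hypothesis. The right side is at most
\[
\Big(D_c^{9m}n^6D_{c+1}^{10j}+n^6\exp(-D_c^{1/500}m)D_{c+1}^{10m}\Big)R_b^m\nu
\le\big((e^{21}D_c^9)^m+1\big)R_b^m\nu\le D_c^{10m}R_b^m\nu,
\]
where we used $\ln D_{c+1}\le D_c^{1/1000}$ for the second term.
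\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Suppose that one user changes their input from $b$ to $1-b$. Consider the record that changes and $n-1$ of the extra records of type $b$. The other records contribute the same factor under both datasets. It therefore suffices to prove, for both values of $b$, that
\[
P\le e^\eps P',\qquad\text{where } P=R_b^n\nu \text{ and } P'=R_{1-b}R_b^{n-1}\nu.
\]

For a vector of levels $\ell\in\{0,\dots,r+1\}^n$, let $p_\ell=\prod_ip_{\ell_i}$ and $T_\ell=\prod_iL_{\ell_i,b}$. Let $m_c$ be the number of entries of $\ell$ equal to $c$. When $m_c>0$, let $T_{\ell,c}$ be $T_\ell$ with one factor $L_{c,b}$ replaced by $L_{c,1-b}$. Averaging over the position of the changed record gives
\begin{equation}\label{eq:sym}
P=\sum_\ell p_\ell T_\ell\nu,\qquad P'=\sum_\ell p_\ell\sum_{c:\,m_c>0}\frac{m_c}{n}T_{\ell,c}\nu.
\end{equation}

\paragraph{Repeated letters.}
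Let $T_\ell^\circ$ be the restriction of $T_\ell$ to multisets with no repeated letter, and let $P^\circ=\sum_\ell p_\ell T_\ell^\circ\nu$. By a union bound over pairs of records, Lemma~\ref{lem:noise}(iii), and $1\le n^3R_b$,
\begin{equation}\label{eq:col}
P-P^\circ\le\binom n2B_b^{\col}R_b^{n-2}\nu\le n^2\cdot n^6\cdot\frac nM\cdot n^6\,P\le\gamma P.
\end{equation}

\paragraph{Crowded levels.}
Call level $c$ \emph{crowded} in $\ell$ if $m_c\ge t_c$. For each crowded level we define a measure $\Delta_{\ell,c}$ such that
\begin{equation}\label{eq:switch}
T_\ell^\circ\nu\le e^{\eps'+\gamma}T_{\ell,c}\nu+\Delta_{\ell,c}.
\end{equation}
We set $\Delta_{\ell,c}=0$ if $c$ is not crowded. For $c=r+1$ we have $T_{\ell,c}=T_\ell$, so we can also take $\Delta_{\ell,c}=0$.

For $c\in[r]$, Lemma~\ref{lem:graphs}(b) gives \eqref{eq:switch} with
\[
\Delta_{\ell,c}=B_{c,b,m_c}F_{c+1}^{(m_c)}\,\nu\prod_{i:\,\ell_i\ne c}L_{\ell_i,b}.
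\]
Sum first over the levels of the records that are not at level $c$. Then apply Lemmas~\ref{lem:noise}(iii) and~\ref{lem:filler}, together with $\binom nm\le(e\sqrt{D_c})^m$ for $m\ge t_c$. This gives
\begin{align*}
\sum_\ell p_\ell\Delta_{\ell,c}
&\le\sum_{m=t_c}^n\binom nmB_{c,b,m}F_{c+1}^{(m)}R_b^{n-m}\nu\\
&\le\sum_{m=t_c}^n(e\sqrt{D_c})^mn^6\exp(-D_c^{1/500}m)D_{c+1}^{10m}\,P\le2e^{-t_c}P.
\end{align*}

For $c=0$ and $b=1$, we have $T_\ell=\oplus T_{\ell,0}$. Lemma~\ref{lem:noise}(i) then gives \eqref{eq:switch} with $\Delta_{\ell,0}=0$. For $c=0$ and $b=0$, we have $T_{\ell,0}=\oplus T_\ell$. Lemma~\ref{lem:noise}(ii) then gives \eqref{eq:switch} with $\Delta_{\ell,0}=T_\ell^\circ\nu^{\low}$. Take a union bound over sets of $t_1$ records at level $0$, and apply Lemmas~\ref{lem:noise}(ii) and~\ref{lem:filler}. By the choice of $s$,
\[
\sum_\ell p_\ell\Delta_{\ell,0}\le\binom n{t_1}(\oplus\ominus)^{st_1}F_1^{(t_1)}R_0^{n-t_1}\nu^{\low}
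\le\big(e\sqrt{D_1}\,e^{-\gamma s/2}D_1^{10}\big)^{t_1}P\le e^{-t_1}P.
\]
Altogether, $\sum_{\ell,c}p_\ell\Delta_{\ell,c}\le2(r+1)\exp(-n^{7/8})P\le\gamma P$.

\paragraph{Combining the bounds.}
In any $\ell$, the levels that are not crowded contain at most $3n/\sqrt{D_*}\le\gamma n$ records. Multiply \eqref{eq:switch} by $p_\ell m_c/n$, and sum over $\ell$ and its crowded levels. By \eqref{eq:sym},
\[
(1-\gamma)P^\circ\le e^{\eps'+\gamma}P'+\gamma P.
\]
With \eqref{eq:col}, this gives $(1-3\gamma)P\le e^{\eps'+\gamma}P'$. Hence $P\le e^{\eps'+5\gamma}P'=e^\eps P'$.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma}\label{lem:util}
The MSE of the protocol is at most $\Var(\DLap(\eps'))+O(1/D_*)$.
\end{lemma}

\begin{proof}
Rare noise is sent with probability $|\Gamma|\le n^{-4}$, independently of everything else. Since the error is at most $n$, this event contributes at most $n^{-2}$. Suppose that no rare noise is sent. There are $n+\sum_ix_i$ records of type $1$, so the error before rounding to $[0,n]$ is $\zeta+\xi-\xi'$. Here $\zeta\sim\DLap(\eps')$, the variable $\xi$ is as in Lemma~\ref{lem:graphs}(d), and $\xi'$ counts the type-$1$ records at level $r+1$. The variable $\zeta$ has mean zero and is independent of $(\xi,\xi')$. Finally, $\E\xi^2=O(1/D_*)$ and $\E(\xi')^2=O(n^{-2})$, and rounding does not increase the error.
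\end{proof}

\subsection{Communication Analysis}

\begin{lemma}\label{lem:comm}
Each user sends at most $6r+O(s)$ messages in expectation, each of $O(\log n)$ bits.
\end{lemma}

\begin{proof}
Each of the three records sends at most $2r+2s+1$ messages. Line~2 sends $2\Lambda/n+O(1/(\eps'n))=O(s)$ messages in expectation. Every measure in $\cF$ is supported on multisets of size at most $2n$, so Line~3 sends $O(n^{-4})$ messages in expectation. There are $2rM+2$ possible messages.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:tight}}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $\gamma=\gamma_0\rho\eps$. Condition~\ref{cond} holds if $C$ is large enough, and Lemma~\ref{lem:dp} gives privacy. For $\eps\le1$, we have $\Var(\DLap(\eps))\ge1$ and $\Var(\DLap(\eps'))\le(1+O(\gamma/\eps))\Var(\DLap(\eps))$. Lemma~\ref{lem:util} therefore gives the claimed MSE when $\gamma_0$ is small. By \eqref{eq:D}, $s=O(\gamma^{-1}\log(1/\gamma))$, so Lemma~\ref{lem:comm} gives the claimed communication.
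\end{proof}

\section{Construction of the Graphs}\label{sec:graphs}

It remains to prove Lemma~\ref{lem:graphs}. For a bipartite graph $A$ with parts $U,V$ of size $m$, let $Z$ be its number of perfect matchings. For $u\in U$ and $v\in V$, let $Z(u,v)$ be the number of perfect matchings after $u$ and $v$ are deleted. Let $N(\cdot)$ denote neighborhoods. We show that $Z(u,v)$ is usually at least about $Z/d$, where $d$ is the average degree.

\subsection{Matchings in Expanders}

\begin{lemma}\label{lem:expander}
Let $d$ be sufficiently large and $d^{-1/10}\le\eta\le d^{-1/1000}$. Suppose that $A$ has a perfect matching, that all its degrees lie in $[(1-\eta)d,(1+\eta)d]$, and that $\|A-\frac dmJ\|\le\eta d$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(I)] $\eta\le(\ln m)^{-5}$;
\item[(II)] $d\le(\ln m)^{200}$, and $A$ has no cycle of length less than $(\ln\ln m)^2$.
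\end{enumerate}
Then, for uniform $(u,v)\in U\times V$, we have $\E\min\{dZ(u,v)/Z,\,1\}\ge1-O(\sqrt\eta)$.
\end{lemma}

\begin{proof}
The degree condition gives $d\le2m$, so $m$ is also large.

\paragraph{Alternating walks.}
Take a bijection $\sigma:U\to V$. For each $z\in V$, take a forbidden neighbor $\phi(z)\in N(z)$, with no vertex forbidden more than twice. Consider the Markov chain on $V$ that moves from $z$ to $\sigma(w)$, where $w$ is uniform in $N(z)\setminus\{\phi(z)\}$.

Its transition matrix $K$ is obtained from $A^\top$ by subtracting a matrix of norm at most $2$, permuting the columns, and dividing row $z$ by $\deg(z)-1$. Hence $\|K-J/m\|\le\lambda:=5\eta$. It follows that $\|xK\|\le\lambda\|x\|$ if the row vector $x$ has sum zero, and that $\|xK-\bone/m\|\le\lambda\|x\|$ if $x$ is a probability vector. So $K$ has a unique stationary distribution $\pi$, and for every probability vector $x$,
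\begin{equation}\label{eq:mix}
\|\pi\|\le\frac2{\sqrt m},\qquad\|\pi-\bone/m\|\le\frac{2\lambda}{\sqrt m},\qquad\|xK^j-\pi\|\le2\lambda^j.
\end{equation}
If $x$ is uniform, then $\|xK^j\|\le2/\sqrt m$ for all $j$.

Now fix a perfect matching $\sigma$, and let $K,\pi$ refer to the chain with $\phi=\sigma^{-1}$. Let $k=\lceil\ln m\rceil+1$, so that $\lambda^{k-1}\le m^{-2}$. Choose $u$ uniformly, set $v_0=\sigma(u)$, and run the chain to obtain $v_1,\dots,v_k$. Write $w_i=\sigma^{-1}(v_i)$. Then $u=w_0,v_0,w_1,v_1,\dots,v_k$ is a non-backtracking walk in $A$.

Let $\tau=\lceil\ln k\rceil$. Call the walk \emph{good} if $v_0,\dots,v_k$ are distinct and, in case (II), also $\dist(u,v_i)\ge\min\{2i+1,2\tau+1\}$ for all $i$. We claim that it is good with probability $1-O(\sqrt\eta)$.

By \eqref{eq:mix}, $\Pr[v_{i+j}=v_i]\le2\lambda^j+2/\sqrt m$. In case (I), these probabilities sum to $O(k\lambda+k^2/\sqrt m)=O(\sqrt\eta)$. In case (II), let $g_0=\lfloor(\ln\ln m)^2/5\rfloor$. Every non-backtracking walk of length at most $2g_0+1$ is a shortest path. So only repetitions with $j>g_0$ can occur, and the distance condition can fail only for $i>g_0$. The ball of radius $2\tau$ about $u$ has at most $(2d)^{2\tau+1}$ vertices. By \eqref{eq:mix} and Cauchy--Schwarz, the failure probability is at most
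\[
\big(k^2+k(2d)^{\tau+1}\big)\big(2\lambda^{g_0}+2/\sqrt m\big).
\]
The first factor is $d^{O(\ln\ln m)}=m^{o(1)}$, while $\lambda^{g_0}=d^{-\Omega((\ln\ln m)^2)}$. The product is thus at most $\eta$, which proves the claim.

\paragraph{Reversing the walk.}
If the $v_i$ are distinct, rematch $w_i$ to $v_{i-1}$ for $1\le i\le k$. This produces a perfect matching $\sigma'$ of the graph with $u$ and $v=v_k$ deleted. For fixed $u$, let $\beta(\sigma')$ be the sum, over all perfect matchings of $A$, of the probability that the walk from $u$ produces $\sigma'$.

Extend $\sigma'$ by setting $\sigma'(u)=v$. Let $K',\pi'$ refer to the chain for $\sigma'$ with $\phi(z)=\sigma'^{-1}(z)$ for $z\ne v$, and with $\phi(v)=w_k$. Consider any walk $\tilde v_0,\dots,\tilde v_k=v$ that contributes to $\beta(\sigma')$. Together with $\sigma'$, it determines the perfect matching it came from. Its probability is $\prod_{i=0}^{k-1}(\deg(\tilde v_i)-1)^{-1}$.

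Read this walk backwards. There are at most $(1+\eta)d$ choices for $\tilde v_{k-1}$. After that, $\tilde v_{k-1},\dots,\tilde v_0$ is a trajectory of $K'$ that ends in $N(u)$ and has probability $\prod_{i=1}^{k-1}(\deg(\tilde v_i)-1)^{-1}$. The two products differ in only one factor. Therefore, by \eqref{eq:mix},
\begin{equation}\label{eq:beta}
\beta(\sigma')\le\frac{(1+\eta)d}{(1-\eta)d-1}\max_z(K')^{k-1}(z,N(u))\le(1+3\eta)\Big(\pi'(N(u))+\frac{\eta d}m\Big).
\end{equation}

\paragraph{Bounding $\pi'(N(u))$.}
The matrices $K$ and $K'$ differ only in the columns $v_0,\dots,v_k$. Hence $y=\pi K'-\pi$ is supported on these vertices. It has sum zero, and $\pi'-\pi=\sum_{j\ge0}y(K')^j$. With the convention $w_{k+1}=u$,
\[
|y(v_i)|\le Y_i:=\pi(v_i)+\frac2d\,\pi(N(w_{i+1})).
\]
The variables $Y_i$ are defined for every walk. The laws of $v_i$ and $w_i$ have norm at most $2/\sqrt m$, and $\|A\|\le2d$. Cauchy--Schwarz thus gives $\E Y_i\le20/m$.

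Let $f_j(z)=(K')^j(z,N(u))$. On a good walk,
\begin{equation}\label{eq:pert}
\pi'(N(u))-\pi(N(u))=\sum_{j\ge0}\langle y,f_j\rangle,\qquad|\langle y,f_j\rangle|\le\lambda^j\sqrt{2d}\sum_{i=0}^kY_i.
\end{equation}
In case (I), the sum is at most $Y:=2\sqrt{2d}\sum_{i\le k}Y_i$, and $\E Y=O(k\sqrt d/m)=O(\eta d/m)$.

In case (II), we use the bound in \eqref{eq:pert} only for $j\ge\tau$, noting that $\lambda^\tau\le1/k$. Let $j<\tau$. Every step of $K'$ from outside $N(u)$ follows two edges of $A$. So $f_j$ is supported within distance $2j+1$ of $u$, and on a good walk it vanishes at $v_i$ for all $i>j$. Also $f_j\le2\sqrt{2d}(\lambda^j+m^{-1/2})$ by \eqref{eq:mix}. The sum in \eqref{eq:pert} is therefore at most
\[
Y:=2\sqrt{2d}\,\Big(\frac1k\sum_{i\le k}Y_i+\sum_{j<\tau}(\lambda^j+m^{-1/2})\sum_{i\le j}Y_i\Big),
\]
and $\E Y=O(\sqrt d/m)=O(\eta d/m)$.

Finally, $\pi(N(u))\le(1+\eta)d/m+Y'$, where $Y'=\sum_{z\in N(u)}|\pi(z)-1/m|$. By \eqref{eq:mix}, $\E Y'\le4\lambda d/m$. Call the walk \emph{successful} if it is good and $Y+Y'\le\sqrt\eta\,d/m$. By Markov's inequality, this has probability $1-O(\sqrt\eta)$. By \eqref{eq:beta}, every successful walk produces a matching with
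\[
\beta(\sigma')\le\beta_0:=(1+2\sqrt\eta)\,d/m.
\]

\paragraph{Conclusion.}
Now let $\sigma$ be a uniform perfect matching. Let $q(u,v)$ be the probability that the walk starts at $u$, ends at $v$, and is successful. Summing over the matchings $\sigma'$ that can be produced gives
\[
q(u,v)\le\frac{\beta_0Z(u,v)}{mZ},\qquad\text{that is,}\qquad\frac{dZ(u,v)}Z\ge\frac{m^2q(u,v)}{1+2\sqrt\eta}.
\]
By \eqref{eq:mix}, the law of $(u,v_k)$ is within $\ell_1$-distance $3\lambda$ of uniform. Hence $\sum_{u,v}\min\{q(u,v),m^{-2}\}\ge1-O(\sqrt\eta)$, and the lemma follows.
\end{proof}

\subsection{Matchings in Random Graphs}

A random graph of constant average degree does not satisfy the hypotheses of Lemma~\ref{lem:expander}. We therefore apply that lemma to large subgraphs.

\begin{lemma}\label{lem:random}
Let $d$ be sufficiently large, $m\ge d$, and $p=d/m$. Let $A$ be an $m\times m$ matrix with ones on the diagonal and independent Bernoulli$(p)$ entries elsewhere. Let $A'$ be an independent matrix with independent Bernoulli$(p)$ entries. Let $Z$ and $Z(u,v)$ refer to $A$. With probability at least $1-\exp(-d^{1/200}m)$,
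\[
\sum_{u,v}A'_{uv}Z(u,v)\ge(1-d^{-1/3000})\,mZ.
\]
\end{lemma}

\begin{proof}
Set $\eta=d^{-1/10}$ if $d\ge(\ln m)^{100}$ (the \emph{dense} case), and $\eta=d^{-1/1000}$ otherwise (the \emph{sparse} case).

\paragraph{Two likely events.}
Apply Bernstein's inequality with a union bound over the $4^m$ pairs of sign vectors. The diagonal contributes at most $m\le\eta^4dm/2$, so
\begin{equation}\label{eq:cut}
\|A-pJ\|_{\infty\to1}\le\eta^4dm,
\end{equation}
except with probability $4^m\exp(-\eta^8dm/12)\le\exp(-d^{1/10}m)$.

In the sparse case, let $g=(\ln\ln m)^2$. Every cycle contains an off-diagonal edge, so the expected number of cycles of length $l$ is at most $2m(d+1)^{l-1}p\le2(d+1)^l$. The expected number of cycles shorter than $g$ is thus some $W\le m^{o(1)}$. Let $k=\lceil\eta^2m/g\rceil=m^{1-o(1)}$. The probability that $k$ such cycles are vertex-disjoint is at most
\[
W^k/k!\le m^{-k/2}\le\exp(-(\ln m)^{0.7}m)\le\exp(-d^{0.007}m),
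\]
where we used $\eta^2\ge(\ln m)^{-1/5}$. Outside this event, the vertices of a maximal disjoint family meet all cycles shorter than $g$, and there are at most $\eta^2m$ of them.

Fix a graph $A$ for which \eqref{eq:cut} holds and, in the sparse case, such a set of vertices exists.

\paragraph{Extracting cores.}
We \emph{mark} three sets of vertices.
\begin{itemize}
\item Factor $A-pJ$ by Lemma~\ref{lem:groth}, and mark the vertices whose squared diagonal weight exceeds $1/(\eta^2m)$. There are at most $\eta^2m$ on each side. Every submatrix of $A-pJ$ that avoids them has norm at most $2\eta^2d$.
\item Mark the vertices of degree greater than $(1+\eta)d$. By \eqref{eq:cut}, there are at most $\eta^3m$ on each side.
\item In the sparse case, mark the set that meets all short cycles.
\end{itemize}
At most $4\eta^2m$ vertices are marked.

Given a perfect matching, \emph{freeze} each of its pairs that contains a marked vertex. Then, while some unfrozen vertex has fewer than $(1-\eta)d$ unfrozen neighbors, freeze the first such vertex (in a fixed order) together with its partner. The unfrozen vertices induce the \emph{core}.

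The loop runs for fewer than $\lceil\eta m/4\rceil$ rounds. Otherwise, stop it after that many rounds. At least $\eta m/8$ of the selected vertices lie on one side; call this set $S$. Let $T$ be the set of unfrozen vertices on the other side, so that $|T|\ge(1-\eta/2)m$. Each vertex of $S$ has fewer than $(1-\eta)d$ neighbors in $T$. The number of edges between $S$ and $T$ therefore falls short of $p|S||T|$ by at least $\eta d|S|/2\ge\eta^2dm/16$. This contradicts \eqref{eq:cut}.

So the core has $m'\ge(1-\eta/2)m$ vertices on each side. Its degrees lie in $[(1-\eta)d,(1+\eta)d]$, and its distance from $\frac d{m'}J$ in operator norm is at most $2\eta^2d+d(1-m'/m)\le\eta d$. It satisfies the hypotheses of Lemma~\ref{lem:expander}, with (I) in the dense case and (II) in the sparse case.

\paragraph{Summing over cores.}
Let $\kappa$ range over the sets of frozen pairs that arise from perfect matchings. Let $Z_\kappa$ and $Z_\kappa(u,v)$ be the counts for the corresponding core, with $Z_\kappa(u,v)=0$ unless $u$ and $v$ both lie in that core.

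The procedure looks only at the partners of vertices that it freezes. It therefore outputs $\kappa$ on every matching that contains $\kappa$, whether or not the matching is perfect. In particular, no matching contains two different sets $\kappa$. Consequently $Z=\sum_\kappa Z_\kappa$ and $Z(u,v)\ge\sum_\kappa Z_\kappa(u,v)$. By concavity,
\[
f(u,v):=\min\Big\{\frac{dZ(u,v)}Z,1\Big\}\ge\sum_\kappa\frac{Z_\kappa}Z\min\Big\{\frac{dZ_\kappa(u,v)}{Z_\kappa},1\Big\}.
\]
Lemma~\ref{lem:expander} now gives $\sum_{u,v}f(u,v)\ge(1-O(\sqrt\eta))m^2$.

The function $f$ takes values in $[0,1]$ and does not depend on $A'$. By a Chernoff bound, $\sum_{u,v}A'_{uv}f(u,v)\ge(1-O(\sqrt\eta))dm$, except with probability $\exp(-\eta^2dm/4)$. The conclusion follows from $Z(u,v)\ge f(u,v)Z/d$ and $\sqrt\eta\le d^{-1/2000}$. The three failure probabilities sum to at most $\exp(-d^{1/200}m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:graphs}}

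\begin{proof}[Proof of Lemma~\ref{lem:graphs}]
Choose all graphs independently. Include each possible edge of $H_{c,0}$ and $H_{c,1}$ with probability $D_c/n$, and each possible edge of $H_{c,\bot}$ with probability $1/(D_cn)$. Let $\cE$ be the event that all edge counts are within a factor $1\pm n^{-2}$ of their means and all degrees are at most $1.5$ times their means. The mean degrees are at least $n^{18}$, so $\Pr[\cE]\ge1-1/n$ by Chernoff bounds. The event $\cE$ implies (a).

Fix a color $c$ and write $D=D_c$. Suppose that we sample at most $4n$ independent uniform edges, each from a prescribed graph of this color. On $\cE$, replacing the edge counts by their means changes the probability of each outcome by a factor of at most $2$. So let $\Psi\ge0$ be a function of the graphs and samples that does not depend on the names of the letters, and that vanishes if a letter repeats. Then $\E[\bone_{\cE}\Psi]$ is at most twice the expectation of $\Psi$ in the \emph{planted model}. In that model, the sampled edges are fixed and disjoint, they are present in their graphs, and all other edges are independent with the probabilities above.

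\paragraph{Part (b).}
Let $S$ be a set of $m$ left and $m$ right letters. Let $A$ and $A'$ be the subgraphs of $H_{c,b}$ and $H_{c,1-b}$ induced by $S$. Then
\[
E_{c,b}^{(m)}(S)=\frac{m!\,Z}{|H_{c,b}|^m},\qquad
\big(E_{c,1-b}E_{c,b}^{m-1}\big)(S)=\frac{(m-1)!\sum_{u,v}A'_{uv}Z(u,v)}{|H_{c,1-b}|\,|H_{c,b}|^{m-1}},
\]
where $|H|$ is the number of edges of $H$. In the planted model, $A$ and $A'$ are distributed as in Lemma~\ref{lem:random}, with $d=Dm/n\ge\sqrt D$. Note that $d^{-1/3000}\le D_*^{-1/6000}=\gamma^{5/3}$. So, on $\cE$, the conclusion of that lemma makes the first quantity above at most $e^\gamma$ times the second. Let $B_{c,b,m}$ be the restriction of $E_{c,b}^{(m)}$ to the sets $S$ for which this conclusion fails. Then
\[
\E\big[\bone_{\cE}|B_{c,b,m}|\big]\le2\exp(-D^{1/400}m).
\]

\paragraph{Part (c).}
Call $S$ \emph{bad} if it induces more than $Dm$ edges of $H_{c,\bot}$, or if it contains $j$ left and $j$ right letters with no edge of $H_{c,b}$ between them. We have $j\ge m/D^{1/1000}$ and $m\ge n/\sqrt D$. In the planted model, $S$ is therefore bad with probability at most
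\[
e^{-Dm}+4^m\exp(-Dj^2/n)\le\exp(-D^{1/400}m).
\]
Let $B'_{c,b,m}$ be the restriction of $E_{c,\bot}^{(m)}$ to bad sets. Its mass satisfies the same bound in expectation as that of $B_{c,b,m}$.

Suppose that $S$ is not bad. The number of perfect matchings of $S$ in $H_{c,\bot}$ is at most the product of the left degrees, which is at most $D^m$. Also, a greedy choice gives a matching of size $m-j$ in the subgraph of $H_{c,b}$ induced by $S$. Hence
\[
E_{c,\bot}^{(m)}(S)\le\frac{m!\,D^m}{|H_{c,\bot}|^m},\qquad
\big(E_{c,b}^{m-j}Q_c^j\big)(S)\ge\frac{(m-j)!\,(j!)^2}{|H_{c,b}|^{m-j}M^{2j}}.
\]
Since $n/j\le D$, on $\cE$ the ratio of these bounds is at most
\[
D^m\binom mj(2D^2)^{m-j}\frac{(2Dn)^j}{j!}\le(2D)^m(2D^2)^m(2eD^2)^m\le D^{6m}.
\]

\paragraph{Part (d).}
Couple the given records with a larger collection that has exactly $2n$ records of each type. Call an edge \emph{real} if its label is $0$ or $1$. An \emph{alternating cycle} of size $k$ consists of $k$ labeled edges sent by the larger collection and $k$ labeled edges that were not sent, in alternation. We allow $k=1$, meaning a second label on a pair that was sent. Call the cycle \emph{cheap} if it has at most as many real unsent edges as real sent edges. Let $X_c$ be the maximum total size of a family of vertex-disjoint cheap cycles of color $c$, or $0$ if a letter of that color repeats.

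Suppose that no letter repeats. The decoded matching differs from the sent matching by disjoint alternating cycles. Each of them is cheap, since otherwise undoing it would reduce the number of real edges. Thus $|\xi|\le\sum_cX_c$ for every choice of the smaller collection.

We bound the expected number of cheap cycles of size $k$ in the planted model. Give each real sent edge weight $D^2$, each real unsent edge weight $D^{-2}$, and each other edge weight $1$. The product of the weights on a cheap cycle is at least $1$. There are at most $(4n)^k$ sequences of $k$ records. Averaged over its level, each record contributes weight at most $1+p_cD^2\le2$. Each connection between consecutive records contributes expected weight at most $\frac1{Dn}+2\cdot\frac Dn\cdot D^{-2}=\frac3{Dn}$. The expected number of cheap cycles of size $k$ is therefore at most $(24/D)^k$.

Disjoint cycles involve independent choices, so
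\[
\E[\bone_{\cE}X_c^2]\le2\sum_{k\ge1}k^2(24/D)^k+2\Big(\sum_{k\ge1}k(24/D)^k\Big)^2=O(1/D_c).
\]
Minkowski's inequality and \eqref{eq:D} give $\E[\bone_{\cE}(\sum_cX_c)^2]=O(1/D_*)$. On $\cE$, a letter repeats with probability at most $16n^3/M$, and $|\xi|\le n^2$ always. Repeated letters thus add only $O(n^{-13})$ to $\E\xi^2$.

\paragraph{Fixing the graphs.}
Apply Markov's inequality with a factor $n^3$ to each of the at most $4rn$ masses in (b) and (c), and with a factor $2$ to the second moment of $\sum_cX_c$. With positive probability, $\cE$ and all the resulting bounds hold. Since $2n^3\exp(-D_c^{1/400}m)\le\exp(-D_c^{1/500}m)$, any such choice of graphs satisfies (a)--(d).
\end{proof}

\section{Conclusions and Open Questions}

We have shown that pure-$\sDP$ counting can match the central error with $O_\eps(\log^* n)$ messages per user in expectation. The following questions remain.

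\begin{itemize}
\item \textbf{A constant number of messages.} Our analysis needs each level to send fewer messages than the one before it, so that rare noise can account for the difference. This is the source of the $\log^* n$ term. Is there an unbounded lower bound for constant $\eps$, or do $O(1)$ messages suffice?

\item \textbf{Real summation.} Our proof uses the fact that both types of record occur at least $n$ times. This does not extend directly to a large range of values. Can real summation also be done with $O_\eps(\log^* n)$ messages?

\item \textbf{Explicit and bounded protocols.} Is there a protocol with $o(\log n)$ messages and an explicit, efficient randomizer? How many messages of $O(\log n)$ bits are needed in the worst case? The lower bound of~\cite{GGK20} counts bits and does not settle this.
\end{itemize}

\end{document}
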